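# One Seifert fibered space from infinitely many hyperbolic knots, for every integral slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motegi and Song showed that every integer $n$ is the slope of a small Seifert fibered surgery on some hyperbolic knot in $S^3$. We show that, for every $n$, a single small Seifert fibered space is the $n$-surgery on infinitely many hyperbolic knots. For $n\neq0$ their volumes are unbounded. We also show that every nonzero integer is a small Seifert fibered slope for tunnel number one knots of arbitrarily large volume.

## 1. Introduction

Write $K(n)$ for the result of $n$-surgery on a knot $K\subset S^3$. A *small Seifert fibered space of type $S^2(p,q,r)$* fibers over $S^2$ with exactly three exceptional fibers, of indices $p,q,r$.

### Previous results

- Motegi and Song [MS] found, for each integer $n$, a tunnel number one hyperbolic knot whose $n$-surgery is small Seifert fibered.
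- Deruelle, Miyazaki and Motegi [DMM] realized any three consecutive integers as small Seifert fibered slopes of one hyperbolic knot.
- Infinite families with a fixed Seifert fibered slope are known. Examples are the twist knots, the knots of Ichihara, Motegi and Song [IMS] for slope $0$, and the knots of Cavicchioli and Spaggiari [CS] for slopes $n-1$ and $n$, for each $n>5$. These families come from Dehn fillings of fixed links, so their volumes are bounded.
- Following Osoinach [Os], Teragaito [Te] found one small Seifert fibered space that is the $4$-surgery on infinitely many hyperbolic knots. I know of no earlier result of this kind for a slope other than $\pm4$.
- Abe, Jong, Luecke and Osoinach [AJLO] found, for every $n$, a 3-manifold that is the $n$-surgery on infinitely many knots. Their theorem does not assert that the manifold is Seifert fibered. See also [AT].

### New results

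**Theorem A.** *For every integer $n$ there are an oriented small Seifert fibered space $M_n$ and pairwise distinct hyperbolic knots $K_1,K_2,\dots$ in $S^3$ such that $K_j(n)\cong M_n$, preserving orientation, for all $j$. If $n\ne0$, then*
$$\operatorname{vol}(S^3-K_j)\to\infty .$$
*One may take $M_n$ of type $S^2(3,5,4|n|+15)$, or of type $S^2(2,7,5|n|+14)$.*

For example, the Brieskorn spheres $\Sigma(3,5,19)$ and $\Sigma(2,7,19)$ are each integral surgeries on hyperbolic knots of arbitrarily large volume.

Theorem A follows from a general result.

**Theorem B.** *Let $K$ be a hyperbolic knot of genus at least two, obtained by one oriented band move from a Hopf link with linking number $\delta=\pm1$. Let $n$ be an integer with $\delta n\notin\{1,2,3,4\}$. Then there are infinitely many hyperbolic knots $K'$ with $K'(n)\cong K(n)$, preserving orientation. If $n\neq0$, their volumes are unbounded.*

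Every unknotting number one knot is obtained from a Hopf link in this way [AJOT].

If the Seifert fibered space may vary, we can also keep the tunnel number conclusion of [MS].

**Theorem C.** *For every integer $n\ne0$ there are tunnel number one hyperbolic knots of arbitrarily large volume whose $n$-surgeries are small Seifert fibered.*

Dehn filling does not increase simplicial volume. So, for each $n\neq 0$, no finite list of link exteriors produces by Dehn filling all the knots in Theorem A, or all those in Theorem C. We make no claim of unbounded volume for $n=0$.

### Method and sources

Band sums of Hopf links were used to produce equal surgeries in [AJOT, AJLO]. Our construction is inspired by the operation $(*n)$ of [AJLO], and for $n=0$ it is Osoinach's annulus twist. We place all the dual knots on one once-punctured torus in $K(n)$, where they form an orbit of a matrix of trace $2-\delta n$. We then bound volume from below in terms of distance in the Farey graph. Baker [Ba] earlier found large volume curves on the fibers of the trefoil and the figure-eight knot, by a different method and without fixing the slope.

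## 2. Results we use

All 3-manifolds are oriented. We use standard 3-manifold topology, including the characteristic submanifold, geometrization, and Thurston's hyperbolic Dehn filling theorem. We also use the following results.

**(R1)** [Th, Theorem 0.1, first statement] Let $(Y,P)$ be a pared manifold with $\partial Y-P$ incompressible. Consider the discrete faithful representations $\pi_1Y\to PSL_2(\mathbb C)$ that are parabolic on $P$. Their restrictions to the group of any component of the complement of the window are bounded up to conjugacy. The window is an $I$-bundle contained in the characteristic submanifold. (See also [Oh]. We do not use the second statement of Thurston's theorem, which is corrected there.)

**(R2)** [Bo, Theorem 1] Let $F$ be a once-punctured torus, and let $\rho:\pi_1F\to SL_2(\mathbb C)$ have trace $-2$ on $\partial F$. For any $C\ge2$, the nonseparating simple closed curves $t$ with $|\operatorname{tr}\rho(t)|\le C$ span a connected subgraph of the Farey graph.

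**(R3)** [Ad] A properly embedded incompressible thrice-punctured sphere in a finite volume hyperbolic 3-manifold is isotopic to a totally geodesic one.

**(R4)** [FKP, Theorem 1.1] Let $N$ be a finite volume hyperbolic 3-manifold. Filling a slope of length $\ell>2\pi$ on an embedded cusp gives a hyperbolic manifold of volume at least $(1-(2\pi/\ell)^2)^{3/2}\operatorname{vol}N$.

**(R5)** [BO, Co] Suppose the interior of a compact 3-manifold has a geometrically finite hyperbolic structure without rank one cusps. Then the same holds for all but finitely many Dehn fillings on any given boundary torus.

**(R6)** [AMM, Theorem 1; see also MS, Lemma 2.2] Let $k\cup c\subset S^3$ be a hyperbolic link with unknotted components. If $|m|>1$, then twisting $k$ by $m$ full twists along $c$ gives a hyperbolic knot.

## 3. Curves on a once-punctured torus

Let $F$ be a compact once-punctured torus and $I=[0,1]$. Put $F_i=F\times\{i\}$ for $i=0,1$, and $P=\partial F\times I$.

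A *slope on $F$* is an isotopy class of nonseparating simple closed curves. Write $d$ for the distance between slopes in the Farey graph. If $g\in SL_2(\mathbb Z)$ and $|\operatorname{tr}g|>2$, then for any slopes $a,s$,
$$d(a,g^js)\to\infty\qquad(j\to\infty),\tag{1}$$
because $g^js$ converges to an irrational point.

We regard a slope $s$ as the knot $s\times\{1/2\}$, and write $s_i=s\times\{i\}\subset F_i$. *Page surgery* on $s$ means surgery with the framing given by $F\times\{1/2\}$.

### The local model

Let $H$ be a regular neighborhood of two disjoint circles $l_0,l_1$ joined by an arc $\gamma$. A disk $D$ dual to $\gamma$ cuts $H$ into solid tori $V_0,V_1$. A *standard band sum* in $H$ is a knot obtained by joining $l_0$ to $l_1$ by a thin band with core $\gamma$.

**Lemma 3.1.**

1. *Any integral surgery on a standard band sum $K$ turns $H$ into $F\times I$, with $P$ a neighborhood of $\partial D$ and $F_i\subset\partial V_i$. The dual knot is a slope $b$ whose page framing is the meridian of $K$, and $b_i$ is a meridian of $V_i$.*
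2. *Conversely, page surgery on any slope $s$ turns $F\times I$ into such a handlebody $V_0\cup_DV_1$. The curve $s_i$ is a meridian of $V_i$, and the dual knot is a standard band sum.*

*Proof.* Let $\kappa_i=K\cap V_i$. The union of $D$, $l_i$ and the half-band in $V_i$ collapses both to $D\cup\kappa_i$ and to $D\cup(\gamma\cap V_i)\cup l_i$. The exterior of the latter in $V_i$ is $T^2\times I$ with a vertical arc drilled out.

Hence the exterior of $\kappa_i$ in $V_i$ is the product of a once-punctured torus and an interval. One end is $\partial V_i-\operatorname{int}D$. The other consists of the twice-punctured disk $D-N(K)$ and the tube around $\kappa_i$.

The exterior of $K$ in $H$ is obtained by gluing these two products along the twice-punctured disk. In an integral surgery, the two tubes are longitudinal annuli on the attached solid torus. That solid torus is therefore a product region joining the tubes. This proves (1).

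Part (2) follows because an orientation-preserving homeomorphism of $F$ carries $b$ to $s$. ∎

### Admissible surfaces

Suppose $F\times I$ is embedded in a closed 3-manifold $M$. Let $Y$ be the closure of its complement, so $\partial Y=F_0\cup P\cup F_1$. Let $Z$ be obtained from $Y$ by attaching a 2-handle along $P$. Then $\partial Z$ consists of two tori, and Lemma 3.1 gives:

$$\text{page surgery on } s\subset M\text{ is the Dehn filling } Z(s_0,s_1).\tag{2}$$

Call $F\subset M$ *admissible* if:

- **(A1)** $Y$ is homeomorphic to the exterior of a genus two handlebody in $S^3$, and contains no incompressible torus;
- **(A2)** $Z$ is irreducible and has incompressible boundary;
- **(A3)** $(Y,P)$ is not homeomorphic to $(F\times I,\partial F\times I)$.

Condition (A1) implies that $Y$ is irreducible.

**Lemma 3.2.** *Suppose $Y$ satisfies (A1). Let $C\subset\partial Y$ be an annulus whose core is nontrivial in $\pi_1Y$. Let $A\subset Y$ be a properly embedded annulus with $\partial A=\partial C$. Then $A\cup C$ bounds a solid torus in $Y$, around which the core of $C$ winds $q\ge1$ times. If $q=1$, then $A$ is parallel to $C$.*

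*Proof.* The torus $A\cup C$ separates $S^3$, and one side $R$ lies in $Y$. Shrink $R$ slightly into the interior of $Y$. By (A1), $\partial R$ compresses in $Y$.

A compression outside $R$ would put $R$ inside a ball in $Y$, contrary to the hypothesis on $C$. So $\partial R$ compresses in $R$, and $R$ is a solid torus. The remaining assertions follow. ∎

**Lemma 3.3.** *Let $W$ be a compact 3-manifold bounded by tori. Let $S\subset W$ be a properly embedded pair of pants that cuts $\partial W$ into three annuli $C_1,C_2,C_3$, and cuts $W$ into a manifold $Y$ satisfying (A1). Assume that:*

- *the cores of the $C_i$ are nontrivial in $\pi_1Y$;*
- *every properly embedded annulus in $Y$ whose boundary curves are essential curves in $\bigcup C_i$ is parallel into one $C_i$.*

*Then $S$ is incompressible, and $W$ is hyperbolic or Seifert fibered.*

*Proof.* Every essential simple closed curve in $S$ is boundary parallel, so the first assumption shows that $S$ is incompressible. Since $Y$ is irreducible, so is $W$.

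Let $T\subset W$ be an incompressible torus. Isotope it so that the curves of $T\cap S$ are essential in both surfaces and lie in a collar of $\partial S$. The intersection is nonempty by (A1).

By the second assumption, each annulus of $T\cap Y$ is parallel into a slightly enlarged $C_i$. The regions of parallelism are nested or disjoint, so $T$ can be pushed into a collar of $\partial W$. Thus $T$ is boundary parallel, and Thurston's hyperbolization theorem gives the conclusion. ∎

## 4. The volume estimate

**Proposition 4.1.** *Let $F\subset M$ be admissible. There are a slope $a$ and constants $\varepsilon,d_0>0$ such that, whenever $d(a,s)\ge d_0$, the complement $M-s$ is hyperbolic and*
$$\operatorname{vol}(M-s)\ge\varepsilon\, d(a,s).$$

*Proof.* Put $J=\partial F\times\{1/2\}$, and let $N_s$ be the exterior of $J\cup s$. We show that $N_s$ is hyperbolic with a large cusp at $J$, and then fill that cusp.

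**Step 1: annuli in $Y$.** Each $F_i$ is incompressible in $Y$. Indeed, a slope cannot bound a disk, since $\partial Z$ is incompressible. A disk bounded by a curve parallel to $\partial F_i$ would give a sphere in $Z$ meeting the cocore of the 2-handle once. This is impossible since $Z$ is irreducible.

Next, an annulus with both boundary curves essential in $P$ is parallel into $P$. Otherwise $q\ge2$ in Lemma 3.2, and attaching the 2-handle would give a lens space summand of $Z$. By the torus and annulus theorems, $(Y,P)$ is therefore a pared manifold.

No annulus joins the core of $P$ to a slope in $F_i$, because that slope would be null-homotopic in $Z$.

Let $\Sigma$ be the characteristic submanifold of $(Y,F_0\cup F_1)$. We claim that no component of $\Sigma\cap F_i$ is a once-punctured torus. Such a component would belong to an $I$-bundle. Its Euler characteristic is odd, so the bundle would be a product. The other end would lie in $F_{1-i}$, since $F_i$ does not contain two disjoint once-punctured tori. The vertical boundary would then be parallel to $P$, by the above. This contradicts (A3) and proves the claim.

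Consequently there is a slope $a^i$ in $F_i$ disjoint from $\Sigma$. If $\Sigma\cap F_i$ has a nonseparating boundary curve, push that curve off $\Sigma$. Otherwise $\Sigma\cap F_i$ lies in a collar of $\partial F_i$, and any slope will do.

Every essential annulus of $(Y,F_0\cup F_1)$ is isotopic into $\Sigma$, and disjoint slopes coincide. So any nonseparating boundary curve in $F_i$ of such an annulus has slope $a^i$. Put $a=a^0$.

**Step 2: $N_s$ is hyperbolic for $s\ne a^0,a^1$.** The surface $S=(F\times\{1/2\})\cap N_s$ is a pair of pants. Cutting $N_s$ along $S$ gives $Y$. The three annuli coming from $\partial N_s$ are $P$ and neighborhoods of $s_0$ and $s_1$. Step 1 verifies the hypotheses of Lemma 3.3.

If $N_s$ were Seifert fibered, then $S$ would be horizontal and $Y$ would be $S\times I$. Each of the three annuli would join the two copies of $S$. But the annulus around $s_0$ has both boundary curves on the same copy. Hence $N_s$ is hyperbolic.

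**Step 3: many slopes have bounded trace.** Let $\rho_s$ be the holonomy of $N_s$. Its restriction to $\pi_1Y$ is discrete, faithful and parabolic on $P$. The curve $a$ misses $\Sigma$. By (R1), there is a constant $C\ge2$, independent of $s$, with $|\operatorname{tr}\rho_s(a)|\le C$.

Let $G=\pi_1F_0$, and let $\lambda\in G$ be the boundary class. Lift $\rho_s|_G$ to $SL_2(\mathbb C)$, and identify elements of $G$ with their matrices. The commutator $\lambda$ is parabolic. Its trace is $-2$, since trace $2$ would make the representation reducible.

The curve $s_0$ is peripheral in $N_s$, so its trace is $\pm2$. By (R2), the set
$$\Omega=\{t:\ |\operatorname{tr}t|\le C\}$$
contains a Farey path from $a$ to $s$. Hence $\Omega$ has at least $d(a,s)+1$ elements.

**Step 4: the cusp at $J$ is large.** Work in upper half-space, normalized so that
$$\lambda=-\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
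The meridian of $J$ acts as a translation. Let $h>0$ be the absolute value of its imaginary part. By Shimizu's lemma, the translates under $\pi_1N_s$ of the open horoball $B$ above height $1$ are equal or disjoint.

For each $t\in\Omega$, choose a basis $x_t,y_t$ of $G$ such that $x_t$ represents $t$ and $x_ty_tx_t^{-1}y_t^{-1}=\lambda$. This is possible because mapping classes fixing the boundary act transitively on slopes. Let $c_t$ be the lower left entry of $x_t$. Since $x_t^{-1}\lambda=y_tx_t^{-1}y_t^{-1}$, we have
$$\operatorname{tr}x_t=\operatorname{tr}(x_t^{-1}\lambda)=c_t-\operatorname{tr}x_t .$$
Thus $|c_t|\le2C$.

The stabilizer of $\infty$ in $G$ is abelian, and $\lambda$ is not a proper power in the free group $G$. So this stabilizer is $\langle\lambda\rangle$. In particular $c_t\neq0$, and the horoball $x_tB$ has Euclidean diameter
$$|c_t|^{-2}\ge\eta:=\frac1{4C^2}.$$

The points $x_t(\infty)$ are distinct modulo $z\mapsto z+1$. For if $x_t(\infty)=\lambda^mx_{t'}(\infty)$, then $x_t\in\langle\lambda\rangle x_{t'}\langle\lambda\rangle$. So $t$ and $t'$ are homologous in $F_0$, and hence equal.

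Disjoint horoballs of diameter at least $\eta$ have base points at least $\eta$ apart. The points $x_t(\infty)$ are therefore $\eta$-separated in $\mathbb C/\mathbb Z$.

By (R3), we may take $S$ to be totally geodesic. It has one boundary curve on the cusp at $J$, of slope $\lambda$. Its lifts therefore include the vertical planes over a family of horizontal lines spaced $h$ apart.

The surface $F_0$ is disjoint from $S$, so its $G$-invariant lift lies between two consecutive planes. Hence the limit set of $G$, apart from $\infty$, lies in a closed horizontal strip of width $h$. This strip contains every $x_t(\infty)$. Comparing areas of the disjoint disks of radius $\eta/2$ about these points in $\mathbb C/\mathbb Z$ gives
$$h+\eta\ \ge\ \frac{\pi\eta^2}{4}\,\bigl(d(a,s)+1\bigr).\tag{3}$$

**Step 5: filling $J$.** The horoball above height $2$ projects to an embedded cusp of volume $h/8$. On its boundary, the meridian of $J$ has length at least $h/2$. If $h>4\pi$, then (R4) shows that $M-s$ is hyperbolic and
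$$\operatorname{vol}(M-s)\ge\Bigl(1-\frac{16\pi^2}{h^2}\Bigr)^{3/2}\frac h8 .$$
Since $\eta$ is independent of $s$, the proposition follows from (3). ∎

## 5. Proof of Theorem B

Let $K$ be obtained from the oriented Hopf link $L=l_0\cup l_1$ by a band with core $\gamma$. Put $H=N(L\cup\gamma)$ and $Y=S^3-\operatorname{int}H$. Then $K$ is a standard band sum in $H$.

### 5.1. Removing tori

**Lemma 5.1.** *The band presentation can be chosen, with the same $\delta$, so that $Y$ contains no incompressible torus.*

*Proof.* Cut $Y$ along a maximal family of disjoint, pairwise nonparallel incompressible tori. Let $Y'$ be the piece containing $\partial Y$. It is irreducible and atoroidal, and has a genus two boundary component. By hyperbolization it has a geometrically finite structure without rank one cusps. Also
$$Y=Y'\cup R_1\cup\dots\cup R_r,$$
where the $R_i$ are nontrivial knot exteriors attached along the boundary tori of $Y'$. We show how to reduce $r$ in any decomposition with these properties.

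Suppose $r>0$. Then $V=S^3-\operatorname{int}R_r$ is a knotted solid torus containing $H$. The torus $\partial V$ compresses in $V-L$, since otherwise the nonabelian group $\pi_1R_r$ would inject into $\pi_1(S^3-L)=\mathbb Z^2$. Thus $L$ lies in a ball in $V$.

It follows that $K$ is null-homologous in $V$, so it is not a core of $V$. Since $K$ is hyperbolic, it too lies in some ball in $V$.

Re-embed $V$ as an unknotted solid torus, preserving orientation. This changes neither the knot type of $K$ nor the oriented link type of $L$. It replaces $R_r$ by a solid torus. By varying the twisting of the embedding, we obtain infinitely many filling slopes on $Y'$. By (R5), we can choose one for which the filled $Y'$ is again geometrically finite hyperbolic without rank one cusps. This reduces $r$.

When $r=0$, the manifold $Y$ is hyperbolic with no torus boundary, so it contains no incompressible torus. ∎

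Fix such a presentation and put $M=K(n)$. By Lemma 3.1,
$$M=Y\cup(F\times I),$$
and the dual of $K$ is a slope $b$. The manifold $Z$ is the Hopf link exterior $T^2\times I$. Thus (A1) and (A2) hold. The pair $(Y,P)$ does not depend on $n$.

### 5.2. An orbit of knots with the same surgery

The inclusions of $F_0$ and $F_1$ induce isomorphisms
$$\iota_0,\iota_1:H_1(F)\to H_1(Y)=H_1(Z).$$
Put $\psi=\iota_1\iota_0^{-1}$.

Let $\mu_i,\lambda_i$ be the oriented meridian and preferred longitude of $l_i$, drawn on $F_i$. The classes $\mu_0,\mu_1$ form a basis of $H_1(Y)$, and there $\lambda_0=\delta\mu_1$ and $\lambda_1=\delta\mu_0$.

In $H_1(H-K)$ we have
$$\mu_0=\mu_1=\mu_K,\qquad\lambda_0+\lambda_1=\lambda_K+2\delta\mu_K .$$
For the second identity, note that $\lambda_0+\lambda_1$ is homologous to $K$ in $H$ and has linking number $2\delta$ with $K$.

After $n$-surgery, therefore, the relations
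$$\mu_0=\mu_1,\qquad \lambda_0=-\lambda_1+(2\delta-n)\mu_1$$
hold in $H_1(F\times I)$. They give
$$\psi(\mu_0)=\mu_1,\qquad\psi(\mu_1)=-\mu_0+(2-\delta n)\mu_1 .\tag{4}$$

Give $H_1(Y)\cong H_1(F_0)$ the intersection form with $\mu_0\cdot\lambda_0=1$. This sign convention depends only on the orientation of $Y$. Orient $b$ so that $\iota_ib=\mu_i$. Then
$$\det\psi=1,\qquad\delta=\iota_0b\cdot\iota_1b,\qquad\operatorname{tr}\psi=2-\delta n.\tag{5}$$

Define slopes $b^j$ on $F$ by $\iota_0b^j=\psi^j\mu_0$.

**Lemma 5.2.** *Page surgery on $b^j\subset M$ gives $S^3$. The dual knot $K_j$ satisfies $K_j(n)\cong M$, preserving orientation.*

*Proof.* The classes $\iota_0b^j=\psi^j\mu_0$ and $\iota_1b^j=\psi^j\mu_1$ form a basis of $H_1(T^2\times I)$. By (2), page surgery gives $S^3$, and the cores of the two filling tori form a Hopf link.

By Lemma 3.1, $K_j$ is a band sum of this Hopf link. Let $\delta_j$ be the linking number, and let $n_j$ be the integral slope on $K_j$ that recovers $M$. The calculation (5) applies to this presentation, with the same oriented $Y$ and the same $\psi$. Hence
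$$\delta_j=\psi^j\mu_0\cdot\psi^j\mu_1=\delta,\qquad 2-\delta_jn_j=\operatorname{tr}\psi=2-\delta n.$$
So $n_j=n$. ∎

Note that $S^3-K_j\cong M-b^j$.

### 5.3. The case $n=0$

By (4), $\psi$ fixes $\mu_0-\mu_1$. Let $e$ be the slope with $\iota_0e=\iota_1e=\mu_0-\mu_1$. Then $e$ meets $b$ once, and $b^j=b-je$ in $H_1(F)$.

**Lemma 5.3.** *No annulus in $Y$ joins $e_0$ to $e_1$. In particular (A3) holds, for every $n$.*

*Proof.* The union of such an annulus with $e\times I$ would be a closed surface in $K(0)$ of Euler characteristic zero. It would be orientable, because $\iota_0e=\iota_1e\neq0$. It would meet $b$ transversely once. Removing a neighborhood of $b$ would give a genus one Seifert surface for $K$, contrary to hypothesis.

If $(Y,P)$ were a product, the vertical annulus through $e_0$ would end on the homologous slope $e_1$. So $(Y,P)$ is not a product. ∎

Let $X$ be the exterior in $M=K(0)$ of the link
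$$(e\times\{1/4\})\ \cup\ b\ \cup\ (e\times\{3/4\}).$$
The annulus $e\times[1/4,3/4]$ is punctured once by $b$, so it meets $X$ in a pair of pants. Since $e\cup b$ is a spine of $F$, cutting $X$ along this pair of pants gives $Y$.

The three annuli coming from $\partial X$ have cores $e_0$, $e_1$, and a meridian $\kappa$ of $b$. In the exterior of $K$, the curve $\kappa$ is isotopic to the preferred longitude. So $\kappa$ is nontrivial in $\pi_1Y$, and it has the knot type of $K$ in $S^3$.

In $H_1(Y)$ the classes of $e_0$ and $e_1$ are primitive, while $[\kappa]=\pm(\iota_0e-\iota_1e)=0$. We check the annulus hypothesis of Lemma 3.3.

- No annulus joins $\kappa$ to $e_i$, by homology.
- No annulus joins $e_0$ to $e_1$, by Lemma 5.3.
- If both boundary curves are parallel to $e_i$, then $q=1$ in Lemma 3.2, because $[e_i]$ is primitive.
- If both are parallel to $\kappa$, then again $q=1$. Otherwise $K$ would be trivial, a torus knot or a cable knot.

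So $X$ is hyperbolic or Seifert fibered. One of its Dehn fillings is the hyperbolic exterior of $K$, so $X$ is hyperbolic.

Perform surgery on the two copies of $e$ with coefficients $1/j$ and $-1/j$ relative to their page framings. The two surgeries insert opposite powers of the Dehn twist about $e$ into $F\times I$. They give back $F\times I$ relative to its boundary. With the appropriate order of the two coefficients, they carry $b$ to $b-je=b^j$.

Thus the exterior of $K_j$ is a Dehn filling of $X$ along two slopes that both tend to infinity with $j$. By the hyperbolic Dehn filling theorem, $K_j$ is hyperbolic for large $j$. Its volume is strictly less than $\operatorname{vol}X$ and converges to $\operatorname{vol}X$. Hence infinitely many of these knots are distinct.

### 5.4. The case $n\ne0$

Now $\delta n\notin\{0,1,2,3,4\}$, so $|\operatorname{tr}\psi|>2$ by (5). The surface $F\subset M$ is admissible by Section 5.1 and Lemma 5.3. By (1) and Proposition 4.1, $M-b^j$ is hyperbolic for large $j$, and its volume tends to infinity. Together with Lemma 5.2, this completes the proof of Theorem B. ∎

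## 6. Proof of Theorem A

As in [MS], we twist one component of a two-bridge link along the other. Seifert fibered surgeries on components of two-bridge links are known [MS, Ic]. We include a calculation because we need the sign of the slope relative to the sign of an unknotting crossing.

Let $k\cup c$ be the plat closure of the four-strand braid
$$\sigma_2^4\,\sigma_1^{-1}\,\sigma_2^2,$$
read from top to bottom. The caps join positions $1,2$ and positions $3,4$ at both ends. Our convention is that $\sigma_i$ is a positive crossing when both strands point downward. The component $k$ consists of the first two strands.

This is the two-bridge link with fraction $4+1/(1+1/2)=14/3$. Its components are unknotted. It is not a torus link, so it is hyperbolic [Me].

Let $k_m$ be the image of $k$ after $-1/m$-surgery on $c$. By (R6), $k_m$ is hyperbolic for $|m|>1$.

### 6.1. The band presentation

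The crossing $\sigma_1^{-1}$ is the only self-crossing of $k$. Its strands are antiparallel, so it is a positive crossing. Changing it gives the two-bridge link with fraction $4+1/(-1+1/2)=2$, which is the Hopf link. Twisting one component of a Hopf link along the other leaves it unknotted. So changing one positive crossing unknots every $k_m$.

A change from a negative crossing to a positive one is achieved by banding one strand to a small, positively linking meridian of the other strand. Thus $k_m$ is obtained by an oriented band move from a Hopf link with
$$\delta=+1.$$

### 6.2. The link group

Orient the second and third strands downward at the top. Let $x,y$ be their Wirtinger meridians there, and put $u=xy$. A full twist $\sigma_2^2$ of these two strands conjugates both meridians by $u$.

Follow $k$ from the top of the second strand. It passes under the following arcs, in order:

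1. $y$ and then $u^{-1}yu$, at positive crossings in $\sigma_2^4$;
2. $x$, at the positive self-crossing;
3. $u^{-2}yu^2$, at a negative crossing in the final $\sigma_2^2$.

The writhe of $k$ is $1$. Using $y=x^{-1}u$, its preferred longitude is
$$\lambda_k=x^{-1}\cdot y\cdot u^{-1}yu\cdot x\cdot u^{-2}y^{-1}u^2=x^{-3}w,\qquad w=u^2xu^{-3}xu^2 .$$
In particular $\operatorname{lk}(k,c)=1$. The usual one-relator presentation of the two-bridge link group is
$$\langle x,u\mid xw=wx\rangle .$$

### 6.3. The genus

By Fox calculus, the Alexander polynomial of the link is
$$\frac{\partial w}{\partial u}=(1+u)-x(u+1+u^{-1})+x^2(1+u^{-1}).$$
In the homology of the exterior of $k_m$ we have $x=t$, $y=t^m$ and $u=t^{m+1}$. The linking number is one, so Torres' formula gives
$$\Delta_{k_m}(t)\doteq(t-1+t^{-1})+(t^m+t^{-m})-(t^{m+1}+t^{-m-1}).$$
For $m\le-3$ this polynomial has breadth $2|m|$. Hence $k_m$ has genus at least $3$.

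### 6.4. The Seifert fibered surgeries

For $r=3,4$, let $W_r$ be the exterior of $c$ in the lens space $k(r)$. The surgery relation is $x^{r-3}w=1$, and it implies $xw=wx$. Substitute $v=xu^2$ when $r=4$, and $v=xu^4$ when $r=3$. This gives
$$\pi_1W_4=\langle u,v\mid v^3=u^5\rangle,\qquad\pi_1W_3=\langle u,v\mid v^2=u^7\rangle .$$

These groups are nonabelian and have nontrivial center. So $W_r$ is irreducible, and it is Seifert fibered by Waldhausen's center theorem [Wa]. Since $H_1(W_r)=\mathbb Z$, the base is a disk.

The regular fiber $f$ then generates the center, and the quotient by the center determines the indices of the exceptional fibers. For $r=4$ we get $f=u^5$ and indices $3,5$. For $r=3$ we get $f=u^7$ and indices $2,7$.

Write $f=\alpha\mu_c+\beta\lambda_c$ on $\partial W_r$. Filling along $\mu_c$ gives a lens space, which forces $|\beta|=1$.

In $H_1(W_r)$, written additively with generator $x$, we have $\mu_c=-rx$, $\lambda_c=x$ and $u=(1-r)x$. Therefore
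$$-4\alpha+\beta=-15\quad(r=4),\qquad-3\alpha+\beta=-14\quad(r=3).$$
So $(\alpha,\beta)=(4,1)$ and $(5,1)$, respectively.

Filling $W_r$ along $\mu_c-m\lambda_c$ gives $k_m(r+m)$. This slope has distance $|\alpha m+1|$ from $f$. Thus, for $m\le-3$,
$$k_m(m+4)\text{ has type }S^2(3,5,|4m+1|),\qquad k_m(m+3)\text{ has type }S^2(2,7,|5m+1|).$$

### 6.5. Conclusion

Let $n\le0$, and take $K=k_{n-4}$ or $K=k_{n-3}$. Then $K(n)$ has type $S^2(3,5,4|n|+15)$ or $S^2(2,7,5|n|+14)$, respectively.

The knot $K$ is hyperbolic, has genus at least $3$, and has a band presentation with $\delta=1$. Since $\delta n\le0$, Theorem B supplies the required knots.

For $n>0$, take the mirror images of the knots constructed for $-n$. ∎

## 7. Proof of Theorem C

Fix $n\ne0$. Put $w=|n|+1$ and $p=n-w^2-w$, so that $p\le-2$.

Let $F\subset S^3$ be a trefoil fiber, viewed as a plumbing of two Hopf bands with cores $x,y$. Choose the chirality, order and orientations so that
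$$\operatorname{lk}(x,x^+)=\operatorname{lk}(y,y^+)=\operatorname{lk}(x,y^+)=1,\qquad\operatorname{lk}(y,x^+)=0,$$
where $+$ denotes the positive push-off.

The curve $c=x^+$ is an unknot on another fiber, with page framing $1$. Perform $-1/(p-1)$-surgery on $c$, and regard $F$ as a surface in the resulting $S^3$. (It is a Seifert surface of a twist knot.) The slope $ux+vy$ links $c$ exactly $u$ times, so its page framing becomes
$$Q(u,v)=u^2+uv+v^2+(p-1)u^2=pu^2+uv+v^2 .$$

The new exterior $Y$ of $F$ is obtained from a product $F\times I$ by surgery on a nonseparating level curve. That curve is a core of the handlebody $F\times I$, so $Y$ is a handlebody.

Likewise, $Z$ is obtained from $T^2\times I$ by surgery on an essential level curve. The surgery slope has distance $|p|$ from the level framing. Hence $Z$ is Seifert fibered over the annulus with one exceptional fiber, of index $|p|$. It is irreducible, has incompressible boundary, and is not $T^2\times I$. Therefore $F$ is admissible.

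We have $Q(1,w)=n$. The discriminant of $Q$ is
$$1-4p=(2w+1)^2-4n.$$
It lies strictly between $(2w)^2$ and $(2w+2)^2$ and differs from $(2w+1)^2$. It is therefore positive and not a square. By Pell's equation, some $g\in SL_2(\mathbb Z)$ with $|\operatorname{tr}g|>2$ preserves $Q$.

Let $s^j=g^j(1,w)$. These slopes are knots in $S^3$ with page framing $n$. By (1) and Proposition 4.1, they are hyperbolic for large $j$, and their volumes tend to infinity.

The surface $F$ is a regular neighborhood of the union of $s^j$ and one arc, and its exterior is a handlebody. So these hyperbolic knots have tunnel number one.

Finally, by (2), the $n$-surgery on $s^j$ is the filling of $Z$ along the two copies of $s^j$. For large $j$, each copy has Farey distance at least two from the fiber slope on its boundary torus, and so meets the fiber at least twice. The filling is therefore Seifert fibered over $S^2$ with exactly three exceptional fibers. ∎

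## References

[Ad] C. Adams, *Thrice-punctured spheres in hyperbolic 3-manifolds*, Trans. Amer. Math. Soc. 287 (1985).

[AJLO] T. Abe, I. D. Jong, J. Luecke, J. Osoinach, *Infinitely many knots admitting the same integer surgery and a 4-dimensional extension*, Int. Math. Res. Not. (2015); arXiv:1409.4851.

[AJOT] T. Abe, I. D. Jong, Y. Omae, M. Takeuchi, *Annulus twist and diffeomorphic 4-manifolds*, Math. Proc. Cambridge Philos. Soc. 155 (2013).

[AMM] M. Aït Nouh, D. Matignon, K. Motegi, *Twisted unknots*, C. R. Math. Acad. Sci. Paris 337 (2003).

[AT] T. Abe, K. Tagami, *Knots with infinitely many non-characterizing slopes*, arXiv:2003.07163.

[Ba] K. Baker, *Surgery descriptions and volumes of Berge knots I: Large volume Berge knots*, arXiv:math/0509054.

[Bo] B. Bowditch, *Markoff triples and quasifuchsian groups*, Proc. London Math. Soc. 77 (1998).

[BO] F. Bonahon, J.-P. Otal, *Variétés hyperboliques à géodésiques arbitrairement courtes*, Bull. London Math. Soc. 20 (1988).

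[Co] T. Comar, *Hyperbolic Dehn surgery and convergence of Kleinian groups*, Ph.D. thesis, University of Michigan (1996).

[CS] A. Cavicchioli, F. Spaggiari, *Exceptional Dehn surgeries on some infinite series of hyperbolic knots and links*, Mediterr. J. Math. 21 (2024), article 88.

[DMM] A. Deruelle, K. Miyazaki, K. Motegi, *Neighbors of Seifert surgeries on a trefoil knot in the Seifert Surgery Network*, Bol. Soc. Mat. Mex. 20 (2014); arXiv:1407.0487.

[FKP] D. Futer, E. Kalfagianni, J. Purcell, *Dehn filling, volume, and the Jones polynomial*, J. Differential Geom. 78 (2008).

[Ic] K. Ichihara, *Exceptional surgeries on components of 2-bridge links*, Arch. Math. 99 (2012).

[IMS] K. Ichihara, K. Motegi, H.-J. Song, *Seifert fibered surgeries and boundary slopes on small hyperbolic knots*, Bull. Nara Univ. Educ. 57 (2008).

[Me] W. Menasco, *Closed incompressible surfaces in alternating knot and link complements*, Topology 23 (1984).

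[MS] K. Motegi, H.-J. Song, *All integral slopes can be Seifert fibered slopes for hyperbolic knots*, Algebr. Geom. Topol. 5 (2005), 369–378.

[Oh] K. Ohshika, *Thurston's broken windows only theorem revisited*, arXiv:2306.10254.

[Os] J. Osoinach, *Manifolds obtained by surgery on an infinite number of knots in $S^3$*, Topology 45 (2006).

[Te] M. Teragaito, *A Seifert fibered manifold with infinitely many knot-surgery descriptions*, Int. Math. Res. Not. (2007).

[Th] W. Thurston, *Hyperbolic structures on 3-manifolds, III: Deformations of 3-manifolds with incompressible boundary*, arXiv:math/9801058; also in his *Collected Works*, Amer. Math. Soc.

[Wa] F. Waldhausen, *Gruppen mit Zentrum und 3-dimensionale Mannigfaltigkeiten*, Topology 6 (1967).
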